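\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rvac}{|0\rangle}
\newcommand{\rI}{{\rm I}}
\newcommand{\rII}{{\rm II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Ground state energy of unitary and\\[2mm] orthogonal integrable spin chains}
\end{center}
\begin{center}
Claude\\
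Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the periodic antiferromagnetic chains defined by the rational $\gl_N$- and $\so_N$-invariant $R$-matrices. We prove, for all $N$, that their ground state energy per site is given by the formulas of Sutherland and Reshetikhin. The lower bound follows from unitarity, crossing symmetry and the maximum principle. For the upper bound we construct solutions of the nested Bethe equations, including the two-string solutions needed for odd orthogonal algebras. Universal Bethe vectors then turn these solutions into non-zero eigenvectors. No string hypothesis and no completeness statement is assumed.
\end{abstract}

\section{Introduction}

Hulth\'en \cite{Hul} computed the ground state energy of the Heisenberg antiferromagnet from Bethe's solution. His result became a theorem through the work of Yang and Yang \cite{YY66} and the proof of condensation of the Bethe roots \cite{Koz,DKKMT}. Equally explicit answers have long been known for larger symmetry algebras. They were found by Sutherland \cite{Suth} for $\gl_N$, by Takhtajan and Babujian \cite{Takh,Bab} for $\so_3$, and by Reshetikhin \cite{R83,R85} for $\so_N$.

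These computations rest on three assumptions. The Bethe equations should have a solution with a prescribed pattern of roots, which condense to a density. This solution should give a non-zero vector. Finally, this vector should be the ground state. For $\gl_N$, the completeness theorems \cite{MTV,CLV} attach eigenvectors to solutions, but they do not locate the ground state. For $\so_{2n+1}$ the expected roots form approximate two-strings \cite{dVW}, and even their existence is part of the string hypothesis. To our knowledge, the literature contains proofs of the energy formulas only for $\gl_2$ and for $\so_4$, which consists of two copies of it.

In this paper we prove the formulas for all $\gl_N$ and $\so_N$. The algebraic tool is the universal Bethe vector built from Drinfeld currents. Liashyk, Pakuliak, Ragoucy and Slavnov \cite{LPRS19} introduced it for orthogonal models in the case of $\so_3$, following the case of $\gl_N$ \cite{EKP,HLPRS17}, and it was later extended to all classical series \cite{LP21,LPR25,LPR26,LPR26b}. Their idea is to control the vector through action formulas which hold for arbitrary vacuum eigenvalues, so that no explicit expression is needed. We use this freedom to change the model. We attach distant sites to the chain in such a way that a given solution stays almost unchanged while its Bethe vector is visibly non-zero, and then send these sites to infinity.

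Several other ingredients have a long history. Varying the vacuum eigenvalues at fixed Bethe parameters goes back to Korepin \cite{Kor}. The variational form of the Bethe equations is due to Yang and Yang \cite{YY69}. The function which bounds the transfer matrix is the one predicted by the inversion relation method \cite{Str,Bax}. That method assumes that the leading eigenvalue has no zeros in a strip; we use it only as an inequality, which needs no such assumption.

Section~\ref{models} defines the chains. Section~\ref{BV} collects the known properties of Bethe vectors that we use. The main theorem and its consequences are stated in section~\ref{main}, and section~\ref{proofs} contains the proofs.

\section{Definition of the models}\label{models}

We treat two series together:
\[
\gl_N,\ N\ge2:\quad \epsilon=0,\ \kappa=N/2;\qquad\qquad
\so_N,\ N\ge3:\quad \epsilon=1,\ \kappa=N/2-1.
\]
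Let $\mathcal E_{jk}$ be the matrix units of $\mathbb C^N$, let $j'=N+1-j$, and put
\[
\PP=\sum_{j,k}\mathcal E_{jk}\otimes\mathcal E_{kj},\qquad
\QQ=\sum_{j,k}\mathcal E_{jk}\otimes\mathcal E_{j'k'}.
\]
Both operators are Hermitian, $\QQ^2=N\QQ$ and $\PP\QQ=\QQ$. The transposition $\mathcal E_{jk}^t=\mathcal E_{k'j'}$, applied in the first factor, exchanges $\PP$ and $\QQ$. The Hamiltonian of the periodic chain of length $L\ge3$ acts in $(\mathbb C^N)^{\otimes L}$ by
\begin{equation}\label{H}
H_L=\sum_{l=1}^L h_{l,l+1},\qquad h=\PP-\frac{\epsilon}{\kappa}\,\QQ .
\end{equation}
We denote its smallest eigenvalue by $E_L$.

The corresponding $R$-matrix is that of Yang for $\epsilon=0$ and that of A.~and Al.~Zamolodchikov \cite{ZZ} for $\epsilon=1$:
\[
R(z)=\mathbf I+\frac{\ii\,\PP}{z}-\frac{\epsilon\,\ii\,\QQ}{z+\ii\kappa}.
\]
By a \emph{model} we mean a rational $N\times N$ matrix $T(z)$, with entries acting in a finite-dimensional space, together with a vacuum vector $\rvac$. We require $T(\infty)=\mathbf I$ and
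\begin{gather*}
R(z-w)T_1(z)T_2(w)=T_2(w)T_1(z)R(z-w),\\
T_{jk}(z)\rvac=0\quad(j>k),\qquad T_{jj}(z)\rvac=\lambda_j(z)\rvac .
\end{gather*}
The transfer matrices $\mathcal T(z)=\tr T(z)$ commute. A shift of $z$ in a model gives a model. So does the product of two models acting in different spaces, and in that case the functions $\lambda_j$ multiply.

The chain is the model $T(z)=R_{0L}(z)\cdots R_{01}(z)$. It has $\lambda_1=(1+\ii/z)^L$, $\lambda_N=(1-\epsilon\ii/(z+\ii\kappa))^L$, and $\lambda_j=1$ otherwise. We also use its transfer matrix in the normalization
\begin{equation}\label{t}
\begin{gathered}
\ttt(u)=(-u)^L\mathcal T(-\ii u)=\tr_0\cR_{0L}(u)\cdots\cR_{01}(u),\\
\cR(u)=\PP-u+\frac{\epsilon u}{\kappa-u}\,\QQ .
\end{gathered}
\end{equation}
Since $\PP\cR(u)=1-uh+O(u^2)$, the operator $\ttt(0)$ is a cyclic shift and
\begin{equation}\label{logder}
H_L=-\ttt(0)^{-1}\ttt'(0).
\end{equation}

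\section{Universal Bethe vectors}\label{BV}

In this section we exclude $\so_4$. For orthogonal algebras we write $N=2n$ or $N=2n+1$.

\subsection{Bethe equations}

The nodes of the Dynkin diagram are called colours and are numbered in the standard way. Let $b_{ab}$ be the Gram matrix of the simple roots. Thus $b_{ab}=-1$ for adjacent nodes and $b_{aa}=2$, except that $b_{nn}=1$ for $\so_{2n+1}$. Put
\[
\alpha_a(t)=\frac{\lambda_a(t-\ii a/2)}{\lambda_{a+1}(t-\ii a/2)} .
\]
For $\so_{2n}$ and $a=n$ we take instead $\lambda_{n-1}/\lambda_{n+1}$ at the point $t-\ii(n-1)/2$. The chain has $\alpha_1(t)=\big(\frac{t+\ii/2}{t-\ii/2}\big)^L$, and its other functions $\alpha_a$ equal $1$.

Let $\bar t$ be a finite collection of coloured complex parameters. For $t\in\bar t$ we write $a(t)$ for its colour. The Bethe equations are
\begin{equation}\label{BE}
X(t):=\alpha_{a(t)}(t)\prod_{s\in\bar t\setminus\{t\}}
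\frac{t-s-\ii b_{a(t)a(s)}/2}{t-s+\ii b_{a(t)a(s)}/2}=1,\qquad t\in\bar t,
\end{equation}
where factors with $b_{a(t)a(s)}=0$ are omitted. We call a solution \emph{admissible} if parameters of the same colour are distinct and every factor in \eqref{BE} is finite and non-zero.

Let $Q_a$ be the monic polynomial whose zeros are the parameters of colour $a$, and let $Q_a=1$ if $a$ is not a colour. Write $Q_a^{[k]}=Q_a(z+\ii k/2)$ and
\begin{equation}\label{tau}
\tau(z|\bar t)=\sum_{j=1}^N\lambda_j(z)\varphi_j(z),\qquad
\varphi_a=\frac{Q_{a-1}^{[a+1]}Q_a^{[a-2]}}{Q_{a-1}^{[a-1]}Q_a^{[a]}} .
\end{equation}
The second formula holds for all $a\le N$ for $\gl_N$, for $a\le n$ for $\so_{2n+1}$, and for $a\le n-2$ for $\so_{2n}$. The middle terms in the orthogonal cases are
\begin{align*}
\so_{2n+1}:&\quad \varphi_{n+1}=\frac{Q_n^{[n-2]}Q_n^{[n+1]}}{Q_n^{[n-1]}Q_n^{[n]}},\\
\so_{2n}:&\quad
\varphi_{n-1}=\frac{Q_{n-2}^{[n]}Q_{n-1}^{[n-3]}Q_n^{[n-3]}}{Q_{n-2}^{[n-2]}Q_{n-1}^{[n-1]}Q_n^{[n-1]}},\qquad
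\varphi_n=\frac{Q_{n-1}^{[n+1]}Q_n^{[n-3]}}{Q_{n-1}^{[n-1]}Q_n^{[n-1]}} .
\end{align*}
In both orthogonal cases, $\varphi_{a'}$ for $a\le n$ is obtained from $\varphi_a$ by replacing every $[k]$ with $[2\kappa-k]$.

\subsection{Properties of off-shell vectors}

The off-shell Bethe vector $\BB(\bar t)$ is a polynomial in the entries of $T$ applied to $\rvac$. The entries are evaluated at finitely many points of the form $t+\ii k/2$, with $t\in\bar t$ and $k\in\mathbb Z$. The coefficients are rational in $\bar t$ and in the values of the $\lambda_j$ at these points, and the formula does not depend on the model. We call $\bar t$ \emph{regular} if it lies outside a certain proper algebraic set, independent of the model, and if $T$ and all $\lambda_j^{-1}$ are finite at these points. For regular $\bar t$ the following holds.
\begin{itemize}
\item[(B1)] The weight of $\BB(\bar t)$ is the vacuum weight minus the sum of the simple roots labelled by the colours in $\bar t$, and $\BB(\emptyset)=\rvac$. For a single parameter $t$ of colour $a$, the suitably normalized zero mode $\mathfrak T_a$ of that simple root acts by $\mathfrak T_a\BB(\{t\})=(\alpha_a(t)-1)\rvac$.
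\item[(B2)] If \eqref{BE} holds, then $\mathcal T(z)\BB(\bar t)=\tau(z|\bar t)\BB(\bar t)$.
\item[(B3)] For a product $T=T^{[1]}T^{[2]}$,
\[
\BB(\bar t)=\sum\Omega(\bar t_\rI,\bar t_\rII)\,
\BB^{[1]}(\bar t_\rI)\otimes\BB^{[2]}(\bar t_\rII)\prod_{t\in\bar t_\rII}\alpha^{[1]}_{a(t)}(t).
\]
The sum runs over partitions of $\bar t$ into two subsets, and the $\Omega$ are non-zero rational functions independent of the models.
\end{itemize}
Up to a colour-dependent shift of the parameters, these statements are collected for all classical series in \cite[Section 2]{LPR26}. For $\gl_N$ and $\so_{2n+1}$ they were obtained earlier, see \cite{HLPRS17,LP21,LPR25}. For $\so_3$, (B1) and (B2) are proved in \cite{LPRS19}, and (B3) follows from the identification with the $\gl_2$ vectors given there. For $\so_{2n}$ we rely on the preprints \cite{LPR26,LPR26b}. Note that (B2) does not assert that $\BB(\bar t)\ne0$.

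We also need the fundamental representations of the Yangian, see \cite{AMR} for $\so_N$. For every colour $a$ and every $p\in\mathbb C$ they give a model $V_a(p)$ with
\begin{equation}\label{fund}
\alpha_a(t)=\frac{t-p+\gamma_a}{t-p-\gamma_a},\qquad \gamma_a=\frac{\ii b_{aa}}4,\qquad \alpha_b=1\quad(b\neq a).
\end{equation}
It is obtained from $V_a(0)$ by the shift $z\to z-p$. Its subspace of weight one simple root below the vacuum is one-dimensional, and $\mathfrak T_a$ does not vanish on it.

\section{Ground state energy}\label{main}

Let $\psi=\Gamma'/\Gamma$ and $\Delta=1/(2\kappa)$. Define
\begin{equation}\label{e}
e=1-\frac1\kappa\Big(\psi(1)-\psi(\Delta)+\epsilon\big[\psi(\tfrac12+\Delta)-\psi(\tfrac12)\big]\Big).
\end{equation}
The integral representation of $\psi$ gives
\begin{equation}\label{eint}
e=1-2\int_0^\infty\frac{{\rm e}^{-\omega}-{\rm e}^{-N\omega}}{1-{\rm e}^{-N\omega}}\,d\omega\quad(\gl_N),\qquad
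e=1-2\int_0^\infty\frac{{\rm e}^{-\omega}+{\rm e}^{-\kappa\omega}}{1+{\rm e}^{-\kappa\omega}}\,d\omega\quad(\so_N).
\end{equation}

\begin{thm}\label{mainth}
For $\gl_N$ with $N\ge2$, for $\so_N$ with $N\ge3$, and for every $L\ge3$,
\[
|E_L-Le|\le4\|h\| .
\]
\end{thm}

For example, $e=1-\log3-\pi/(3\sqrt3)$ for $\gl_3$. For $\so_3$, $\so_5$ and $\so_6$ one finds $e=-3$, $e=1-4\pi/(3\sqrt3)$ and $e=1-\log2-\pi/2$ respectively.

\subsection{Reduction to three statements}

Put $x=u/(2\kappa)$ and
\begin{equation}\label{beta}
\beta(u)=(1-u)\,\frac{\Gamma(1+x)\Gamma(\Delta-x)}{\Gamma(1-x)\Gamma(\Delta+x)}
\left(\frac{\Gamma(\frac12+\Delta+x)\Gamma(\frac12-x)}{\Gamma(\frac12+\Delta-x)\Gamma(\frac12+x)}\right)^{\!\epsilon}.
\end{equation}
Then $\beta(0)=1$ and $\beta'(0)=-e$.

\begin{prop}\label{lower}
For $0\le\re u<\kappa$ one has $\|\ttt(u)\|\le N|\beta(u)|^L$. Moreover, $E_L\ge Le-C\sqrt L$ with $C$ depending only on $N$.
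\end{prop}

\begin{prop}\label{eigen}
For every admissible solution $\bar t$ of the Bethe equations of the chain there is a non-zero vector $\Psi\in(\mathbb C^N)^{\otimes L}$ such that $\mathcal T(z)\Psi=\tau(z|\bar t)\Psi$ for all $z$.
\end{prop}

\begin{prop}\label{exist}
There is a constant $C$ with the following property. For every sufficiently small rational $\eta>0$ there are arbitrarily large $L$ for which the Bethe equations of the chain have an admissible solution with
\begin{equation}\label{Et}
E(\bar t):=L-\sum_{a(t)=1}\frac1{t^2+1/4}\le L\big(e+C\sqrt\eta\,\big).
\end{equation}
Its parameters are real, except for those of colour $n$ for $\so_{2n+1}$. These form conjugate pairs with imaginary parts within $1/8$ of $\pm1/4$.
\end{prop}

The propositions are proved in section~\ref{proofs}. We now deduce the theorem from them.

\begin{proof}[Proof of theorem~\ref{mainth}]
The operator $H_{L+L'}$ differs from $H_L\otimes1+1\otimes H_{L'}$ by four bond terms. Hence $|E_{L+L'}-E_L-E_{L'}|\le4\|h\|$. By Fekete's lemma, $e_\infty=\lim E_L/L$ exists and $|E_L-Le_\infty|\le4\|h\|$. It remains to show that $e_\infty=e$.

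Proposition~\ref{lower} gives $e_\infty\ge e$. Now take a solution from proposition~\ref{exist} and its eigenvector from proposition~\ref{eigen}. In view of the location of the parameters, no denominator of any $\varphi_j$ vanishes at $z=0$. Among the $\lambda_j$, only $\lambda_1$ has a pole there. The eigenvalue of $\ttt(u)$ is therefore
\[
(1-u)^L\,\frac{Q_1(-\ii u-\ii/2)}{Q_1(-\ii u+\ii/2)}+O(u^L),\qquad u\to0 .
\]
By \eqref{logder}, $E(\bar t)$ is an eigenvalue of $H_L$. Thus $e_\infty\le e+C\sqrt\eta$ for arbitrarily small $\eta$.

For $\so_4$ we identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$. Then $\PP=\PP'\PP''$ and $\QQ=(1-\PP')(1-\PP'')$, where $\PP'$ and $\PP''$ are the two $\gl_2$ permutations. So $h=\PP'+\PP''-1$ and $e_\infty=2(1-2\log2)-1$, which agrees with \eqref{e}.
\end{proof}

\subsection{Free energy of the vertex models}

The operator $\ttt(u)$ is the row transfer matrix of a vertex model. Theorem~\ref{mainth} also justifies the value of its free energy predicted by the inversion relation method.

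\begin{cor}\label{free}
Let $r_L(u)$ be the spectral radius of $\ttt(u)$. Then $L^{-1}\log r_L$ converges to $\log|\beta|$ in $L^1_{\rm loc}$ on the strip $0<\re u<\kappa$.
\end{cor}

The proof is given at the end of section~\ref{S-lower}.

\section{Proofs}\label{proofs}

\subsection{Bound on the transfer matrix}\label{S-lower}

We prove proposition~\ref{lower}. Let $S(u)=\cR(u)/\beta(u)$. For $\gl_N$ we have
\[
\beta(u)=2\kappa\,\frac{\Gamma(1+x)\Gamma(1+\Delta-x)}{\Gamma(1-x)\Gamma(\Delta+x)},
\]
and for $\so_N$ we have
\[
\Big(1-\frac u\kappa\Big)\beta(u)=4\kappa\,\chi(x)\chi(\tfrac12-x),\qquad
\chi(x)=\frac{\Gamma(1+x)\Gamma(\frac12+\Delta+x)}{\Gamma(\Delta+x)\Gamma(\frac12+x)} .
\]
Both right-hand sides are finite and non-zero for $0\le\re u\le\kappa$. By Stirling's formula, $S(u)$ is holomorphic and bounded in this closed strip.

The eigenvalues of the normal matrix $\PP\cR(u)$ are $1-u$, $1+u$ and, for $\so_N$, also $(1+u)(\kappa+u)/(\kappa-u)$. On the line $\re u=0$ they all have modulus $|1-u|=|\beta(u)|$. So $S(u)$ is unitary there.

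On the line $\re u=\kappa$ the partial transpose $S(u)^{t_0}$ is unitary. For $\so_N$ this follows from the crossing relation
\[
S(u)^{t_0}=S(\kappa-u),
\]
which holds because $(1-u/\kappa)\cR(u)$ satisfies it and $(1-u/\kappa)\beta(u)$ is invariant under $u\to\kappa-u$. For $\gl_N$, the matrix $\cR(u)^{t_0}=\QQ-u$ has eigenvalues $-u$ and $N-u$. On the line $\re u=N/2$ both have modulus $|u|=|\beta(u)|$.

Now
\[
\beta(u)^{-L}\ttt(u)=\tr_0S_{0L}\cdots S_{01}=\tr_0S_{01}^{t_0}\cdots S_{0L}^{t_0}.
\]
On each boundary line this is the partial trace of a unitary operator, so its norm is at most $N$. The maximum principle in the strip gives the first claim.

To pass to the Hamiltonian we must exclude zeros of the eigenvalues near $u=0$. Let $M(u)=\cR_{0L}\cdots\cR_{01}$ and $\bar\ttt(u)=\tr_0M(u)^{-1}$. The operator $\bar\ttt(u)\ttt(u)$ is the trace, over ${\rm End}\,\mathbb C^N$, of the map $Y\mapsto M^{-1}Y_0M$. This map is a product of the one-site maps $Y\mapsto\cR_{0l}^{-1}Y_0\cR_{0l}$, viewed as $N^2\times N^2$ matrices with entries acting on site $l$.

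Each one-site map fixes the identity matrix. At $u=0$ it sends $Y_0$ to $Y_l$, so the induced map on ${\rm End}\,\mathbb C^N/\mathbb C\mathbf I$ is $O(u)$. Consequently
\[
\|\bar\ttt(u)\ttt(u)-1\|\le N^2(C|u|)^L .
\]
Choose $u_0>0$, independent of $L$, so small that for $|u|\le u_0$ this bound is at most $1/2$, $\|\cR(u)^{\pm1}\|\le2$, and $1/2\le|\beta(u)|\le2$. In this disc $\|\ttt\|$ and $\|\bar\ttt\|$ are at most $N2^L$. Hence every eigenvalue $\Lambda(u)$ of $\ttt(u)$ satisfies
\[
N^{-1}2^{-L-1}\le|\Lambda(u)|\le N2^L,\qquad |u|\le u_0 .
\]

The commuting operators $\ttt(u)$ preserve the ground space of $H_L$, so they have a common eigenvector in it. Let $\Lambda(u)$ be its eigenvalue and put $\ell_L=\log|\Lambda/\beta^L|$. This function is harmonic in the disc and bounded there by $CL$. It vanishes at $0$, and by \eqref{logder} its derivative at $0$ along the real axis is $Le-E_L$. The interior estimates for harmonic functions give, for $0<u<u_0/2$,
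\[
(Le-E_L)u-CLu^2\le\ell_L(u)\le\log N .
\]
Taking $u=L^{-1/2}$, and enlarging $C$ to cover small $L$, proves the second claim.\qed

\begin{proof}[Proof of corollary~\ref{free}]
The functions $\ell_L/L$ are subharmonic and uniformly bounded above on the union of the strip and the disc, and they vanish at $0$. Hence every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $\ell$ \cite[Theorem 4.1.9]{Hor}. In the disc the convergence is locally uniform, together with derivatives.

We have $\ell\le0$ in the strip and $\ell(0)=0$. By theorem~\ref{mainth}, the inward derivative of $\ell$ at $0$ vanishes. The maximum principle and Hopf's lemma force $\ell=0$ in the strip. It remains to use $|\Lambda|\le r_L\le N|\beta|^L$.
\end{proof}

\subsection{Adding distant sites}

We prove proposition~\ref{eigen}. Denote the given solution by $\bar t^{\,*}=\{t_1^*,\dots,t_M^*\}$, and the colour of $t^*_k$ by $a_k$. We enlarge the chain by two groups of sites. The first makes the Bethe vector non-zero, and the second restores the Bethe equations.

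The first group is the model $V_{a_1}(p_1)\otimes\dots\otimes V_{a_M}(p_M)$. We claim that its Bethe vector $\BB^\rI(\bar t)$ is not identically zero as a rational function of $(\bar t,\bar p)$.

Consider the component in which the $k$-th site is lowered by the simple root $a_k$, for every $k$. By (B1) and (B3) it is a non-zero constant multiple of
\[
\sum_\sigma\Omega_\sigma(\bar t)\prod_k\big(\alpha^{[k]}(t_{\sigma(k)})-1\big)\prod_{k<l}\alpha^{[k]}(t_{\sigma(l)}).
\]
Here $\sigma$ runs over the colour-preserving permutations and the $\Omega_\sigma$ are non-zero rational functions. The symbol $\alpha^{[k]}(t)$ stands for the function $\alpha_{a(t)}(t)$ of the $k$-th site.

Take $\bar t$ generic and set $p_k=t_k+\gamma_{a_k}$. By \eqref{fund}, $\alpha^{[k]}(t_k)=0$. A term can therefore survive only if $\sigma^{-1}(k)\le k$ for all $k$, that is, if $\sigma$ is the identity. That term is non-zero, which proves the claim.

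For the second group, fix a colour $a$ and let $s_1,\dots,s_m$ be the parameters of that colour. Given numbers $X_1,\dots,X_m$ and $\xi$, we look for a monic polynomial $D_a$ of degree $m+1$ such that
\begin{equation}\label{Da}
D_a(0)=\xi,\qquad X_jD_a(s_j+\gamma_a)=D_a(s_j-\gamma_a),\quad j=1,\dots,m .
\end{equation}
This is a square linear system for the $m$ remaining coefficients.

It is non-degenerate when all $X_j=1$ and the $s_j$ are distinct. Indeed, let $D$ have degree at most $m$ and $D(0)=0$. If $D(s+\gamma_a)-D(s-\gamma_a)$ vanishes at $m$ points, then it vanishes identically, so $D=0$.

When all $X_j=1$, the solution has the form $D_a^0+\xi$ with $D_a^0$ independent of $\xi$. Given $\varrho>0$, fix $\xi$ so large that for $\bar t=\bar t^{\,*}$ all zeros of $D_a$ have modulus greater than $\varrho$. This remains true for $\bar t$ near $\bar t^{\,*}$ and $X_j$ near $1$. The second group consists of the sites $V_a(q)$, where $q$ runs over the zeros of $D_a$ and $a$ runs over all colours. Its functions are $\alpha_a(t)=D_a(t+\gamma_a)/D_a(t-\gamma_a)$.

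Let the $X_j$ be the left-hand sides of \eqref{BE} for the chain enlarged by the first group. By admissibility they tend to $1$ as $\bar t\to\bar t^{\,*}$ and all $p_k\to\infty$. For large $\varrho$ we can therefore choose a generic point $(\bar t,\bar p)$ such that:
\begin{itemize}
\item $|t_k-t_k^*|<1/\varrho$ and $|p_k|>\varrho$ for all $k$;
\item $\BB^\rI(\bar t)\neq0$;
\item \eqref{Da} is solvable for every colour, with all zeros of modulus greater than $\varrho$;
\item $\bar t$ is regular for the chain and for both groups.
\end{itemize}

By \eqref{Da}, $\bar t$ solves the Bethe equations of the chain enlarged by both groups. Its Bethe vector is non-zero. Indeed, by (B1) and (B3), its component along the vacua of the chain and of the second group is a non-zero multiple of $\BB^\rI(\bar t)$. By (B2) it is an eigenvector. We normalize it to unit length.

Now let $\varrho\to\infty$. The space of the added sites is fixed and finite-dimensional, and their monodromy matrix tends to the identity for each fixed $z$. So the transfer matrix tends to $\mathcal T(z)\otimes1$, and for generic $z$ the eigenvalue tends to $\tau(z|\bar t^{\,*})$. A limit point of the unit eigenvectors is an eigenvector of $\mathcal T(z)\otimes1$ with this eigenvalue. Any non-zero component of it, in a basis of the added space, is the required vector $\Psi$.\qed

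\subsection{Minimization of the Yang--Yang action}\label{S-YY}

We begin the proof of proposition~\ref{exist}. The unknowns in this subsection are real numbers $x^a_j$. They will be the Bethe parameters, except for colour $n$ of $\so_{2n+1}$, where they will be the centres of two-strings.

\paragraph{Kernels and densities.}
Let
\[
K_m(x)=\frac1{2\pi}\frac{m}{x^2+m^2/4},\qquad
\widehat K_m(\omega)={\rm e}^{-m|\omega|/2},\qquad \theta_m(x)=\int_0^xK_m ,
\]
so that for real $x$
\begin{equation}\label{phase}
\frac{x+\ii m/2}{x-\ii m/2}=-{\rm e}^{-2\pi\ii\theta_m(x)} .
\end{equation}
Define a symmetric matrix of kernels by $\cK_{aa}=K_2$, by $\cK_{ab}=-K_1$ for adjacent colours, and by $\cK_{ab}=0$ otherwise. For $\so_{2n+1}$ we change the entries involving the colour $n$ to
\[
\cK_{nn}=2K_1+K_2,\qquad \cK_{n-1,n}=-(K_{1/2}+K_{3/2}).
\]
Put $f_a=\delta_{a1}f$, where $f=K_1$, except that $f=K_{1/2}+K_{3/2}$ for $\so_3$. Let $\cC=1+\cK*$ be the convolution operator, with symbol $\widehat\cC(\omega)$.

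The operator $\cC$ is bounded and strictly positive on $L^2$. Since $\widehat\cC(\omega)\to1$ at infinity, it suffices to check positivity for each $\omega$. In the simply laced cases, ${\rm e}^{|\omega|/2}\widehat\cC(\omega)$ is the Cartan matrix with $2$ replaced by $2\cosh(\omega/2)$, which is positive definite. For $\so_{2n+1}$, divide the last row and the last column of ${\rm e}^{|\omega|/2}\widehat\cC(\omega)$ by $2\cosh(\omega/4)$. The result is tridiagonal, with diagonal $(2\cosh\frac\omega2,\dots,2\cosh\frac\omega2,1)$ and off-diagonal entries $-1$. Its quadratic form is at least $v_1^2+\sum_a(v_a-v_{a+1})^2$.

The solution of $(\cC\rho)_a=f_a$ is
\[
\widehat\rho_a=\frac{\sinh((N-a)\omega/2)}{\sinh(N\omega/2)}\quad(\gl_N),\qquad
\widehat\rho_a=\frac{\cosh((\kappa-a)\omega/2)}{\cosh(\kappa\omega/2)}\quad(\so_N),
\]
except that $\widehat\rho_a=1/(2\cosh(\kappa\omega/2))$ at the spinor nodes. The functions $\rho_a$ are even, positive and exponentially decaying. Comparison with \eqref{eint} gives
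\begin{equation}\label{erho}
1-2\pi\int f\rho_1\,dx=1-2\int_0^\infty\widehat f\,\widehat\rho_1\,d\omega=e .
\end{equation}

\paragraph{The action.}
Let $\mu_a=\widehat\rho_a(0)$, and take $m_a$ variables of colour $a$, where
\begin{equation}\label{ma}
m=L\big(\mu-\eta\,\widehat\cC(0)^{-1}(1,\dots,1)^T\big).
\end{equation}
We restrict $L$ to those values for which $L$ and all $m_a$ are even integers. Taking $\eta>0$ confines the roots to a bounded interval, and it will also make the strings exponentially close to exact ones. Below, the constants $c,C>0$ do not depend on $\eta$ or $L$, and $L$ is large in terms of $\eta$.

Put $p=\eta L/2$ and
\begin{gather*}
n_a(y)=\frac12\sum_j\sgn(y-x^a_j),\qquad \nu_a(y)=\frac{m_a}{\mu_a}\int_0^y\rho_a,\qquad d_a=n_a-\nu_a,\\
g_a(y)=L\int_0^yf_a-(\cC\nu)_a(y)-p\sgn y .
\end{gather*}
Each $d_a$ lies in $L^2$. By \eqref{ma}, $g_a$ is $\eta L$ times a fixed bounded function which is $O(1/|y|)$ at infinity. So $\|g\|\le C\eta L$ in the $L^2$ norm. Define
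\begin{equation}\label{S}
\cS(x)=\frac12\langle d,\cC d\rangle-\langle d,g\rangle+p\sum_{a,j}|x^a_j| .
\end{equation}

Let $U(y)$ denote $\cS$ as a function of the single variable $y=x^a_j$, the others being fixed. It is a Lipschitz function, and differentiation gives
\begin{equation}\label{U}
U'(y)=L\int_0^yf_a-\sum_{(b,l)\neq(a,j)}\Theta_{ab}(y-x^b_l),\qquad
\Theta_{ab}(y)=\frac{\delta_{ab}}2\sgn y+\int_0^y\cK_{ab}.
\end{equation}
Thus $U''$ is the sum of a function bounded by $CL$ and of masses $-1$ at the other variables of colour $a$.

The function $\cS$ is continuous, and positivity of $\cC$ gives
\begin{equation}\label{coer}
\cS\ge c\|d\|^2-C\eta^2L^2+p\sum_{a,j}|x^a_j| .
\end{equation}
Hence the set $\mathcal M=\{x:\ \cS(x)\le\min\cS+L^{-2}\}$ is non-empty and compact.

\begin{lemma}\label{apriori}
Let $x\in\mathcal M$. Then:
\begin{itemize}
\item[(a)] $\|d\|^2\le C\eta L^2$, and $L-2\pi\sum_jf(x^1_j)\le L(e+C\sqrt\eta)$.
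\item[(b)] There is $R$, depending on $\eta$ but not on $L$, such that every variable satisfies $|x^a_j|\le R+1$, and its function $U$ satisfies $U'(y)\sgn y\ge p/2$ for $|y|\ge R$.
\item[(c)] Variables of the same colour are at distance at least $c/L$ from each other.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the trial configuration defined by $\nu_a(x^a_j)=j-(m_a+1)/2$. It has $|d_a(y)|\le\min(1/2,CL{\rm e}^{-c|y|})$. Hence $\|d\|^2\le C\log L$ and $\sum|x^a_j|\le CL$ for this configuration, so $\min\cS\le C\eta L^2$. By \eqref{coer}, every $x\in\mathcal M$ satisfies
\begin{equation}\label{moment}
\|d\|^2\le C\eta L^2,\qquad \sum_{a,j}|x^a_j|\le CL .
\end{equation}
Next,
\[
\sum_jf(x^1_j)=\frac{m_1}{\mu_1}\int f\rho_1-\int f'd_1=L\int f\rho_1+O(\sqrt\eta\,L),
\]
and \eqref{erho} completes the proof of (a).

(b) For $|y|\ge1$ we have
\[
\big|\Theta_{ab}(y-s)-\tfrac12\widehat\cC_{ab}(0)\sgn y\big|\le C\,\frac{1+|s|}{|y|}.
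\]
Combining this with \eqref{ma}, \eqref{U} and \eqref{moment} gives $U'(y)\sgn y\ge p-CL/|y|$. This is at least $p/2$ for $|y|\ge R=C/\eta$. If some $|x^a_j|>R+1$, moving this variable to $\pm R$ lowers $\cS$ by at least $p/2$. This is impossible in $\mathcal M$.

(c) Introduce the second difference
\begin{equation}\label{second}
\mathcal D(s)=U(x^a_j+s)+U(x^a_j-s)-2U(x^a_j).
\end{equation}
By the definition of $\mathcal M$, $\mathcal D(s)\ge-2L^{-2}$ for all $s$. Suppose another variable of colour $a$ lies within distance $\varepsilon$ of $x^a_j$. The description of $U''$ then gives $\mathcal D(2\varepsilon)\le4CL\varepsilon^2-\varepsilon$. For $\varepsilon=1/(8CL)$ this is at most $-\varepsilon/2$, a contradiction for large $L$.
\end{proof}

By (c), $\cS$ is smooth near $\mathcal M$. For $\gl_N$ and $\so_{2n}$ we take the $x^a_j$ as Bethe parameters. Formulas \eqref{phase} and \eqref{U}, together with the evenness of $L$ and of the $m_a$, give
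\begin{equation}\label{XS}
X(x^a_j)=\exp\big(-2\pi\ii\,\partial\cS/\partial x^a_j\big).
\end{equation}
A minimum point of $\cS$ is therefore an admissible real solution. Since $1/(t^2+1/4)=2\pi K_1(t)$, part (a) of the lemma gives \eqref{Et}. This proves proposition~\ref{exist} in these cases.

\subsection{Two-strings for odd orthogonal algebras}

It remains to treat $\so_{2n+1}$. Write $x_j=x^n_j$, and let $w$ run over the variables of colour $n-1$. For $\so_3$, let $w$ run over $L$ copies of $0$. As Bethe parameters we take the real numbers $x^a_j$ for $a<n$, and in colour $n$ the pairs
\[
z_j^\pm=x_j\pm\frac{\ii}{4}(1+2\delta_j),\qquad \delta_j\in\mathbb R .
\]
In $X(z_j^+)$ we separate the factor coming from $z_j^-$ and define $\Pi_j$ by
\begin{equation}\label{Pi}
X(z_j^+)=\frac{\delta_j}{1+\delta_j}\,\frac1{\Pi_j(x,\delta)} .
\end{equation}
Since $X(z_j^-)=1/\overline{X(z_j^+)}$, the equations for $z_j^-$ follow from those for $z_j^+$. At $\delta=0$,
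\begin{equation}\label{Pi0}
\Pi_j(x,0)=\prod_w\frac{x_j-w-\ii/4}{x_j-w+3\ii/4}\
\prod_{l\ne j}\frac{(x_j-x_l+\ii/2)(x_j-x_l+\ii)}{(x_j-x_l-\ii/2)(x_j-x_l)} .
\end{equation}

\begin{lemma}\label{small}
There is $\vartheta>0$, depending on $\eta$ but not on $L$, such that $|\Pi_j(x,0)|\le{\rm e}^{-\vartheta L}$ for all $x\in\mathcal M$ and all $j$.
\end{lemma}

\begin{proof}
We use the function
\[
G(s)=\log\coth(\pi|s|)=\int_0^\infty\tanh(\omega/4)\cos(\omega s)\,\frac{d\omega}\omega .
\]
Taking Fourier transforms, we find
\[
G*(K_{1/2}+K_{3/2})=\log\left|\frac{s+3\ii/4}{s+\ii/4}\right|,\qquad
G+G*(2K_1+K_2)=\log\left|\frac{s+\ii}{s}\right| .
\]
Let $U$ and $\mathcal D$ be the functions \eqref{U} and \eqref{second} for the variable $x_j$. Comparing with \eqref{Pi0}, we obtain
\[
-\log|\Pi_j(x,0)|=(G*U'')(x_j)=\int_0^\infty G''(s)\,\mathcal D(s)\,ds .
\]
The two integrations by parts produce no boundary terms. At infinity $G$ decays exponentially. Near zero, lemma~\ref{apriori}(c) gives $|\mathcal D(s)|\le CLs^2$ and $|\mathcal D'(s)|\le CLs$ for $s<c/L$.

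We have $0<G''(s)\le C/s^2$. The range $s<c/L$ therefore contributes at least $-C$. The bound $\mathcal D\ge-2L^{-2}$ shows that the range $c/L\le s\le2R+3$ also contributes at least $-C$. For $s\ge2R+3$, lemma~\ref{apriori}(b) and the definition of $\mathcal M$ give $\mathcal D(s)\ge p$. Hence
\[
-\log|\Pi_j(x,0)|\ge\frac{\eta L}2\,|G'(2R+3)|-C,
\]
which proves the lemma.
\end{proof}

We now eliminate the deviations $\delta_j$ while keeping the variational form of the equations. We work with $x$ near $\mathcal M$ and with $\delta$ in the cube $|\delta_j|\le{\rm e}^{-\vartheta L/2}$. By lemma~\ref{apriori}(c), the functions $\Pi_j$ are smooth and non-zero there, and
\begin{equation}\label{der}
\sum_l|\partial_{\delta_l}\log\Pi_j|\le CL^2 .
\end{equation}

At $\delta=0$, formula \eqref{XS} still holds for $a<n$. Formulas \eqref{phase}, \eqref{U} and \eqref{Pi0} also give
\[
\overline{\Pi_j}/\Pi_j=\exp(-2\pi\ii\,\partial\cS/\partial x_j)\qquad\text{at }\delta=0.
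\]
So there are smooth real functions $\Phi^a_j(x,\delta)$ with $\Phi^a_j(x,0)=\partial\cS/\partial x^a_j$, and locally constant signs $\varsigma_j(x)$, such that
\begin{equation}\label{Phi}
X(x^a_j)={\rm e}^{-2\pi\ii\Phi^a_j}\quad(a<n),\qquad
\Pi_j=\varsigma_j|\Pi_j|\,{\rm e}^{\ii\pi\Phi^n_j}.
\end{equation}

The matrix $\partial\log X(t)/\partial s$, with $s,t\in\bar t$, is symmetric. Hence the form $\frac{\ii}{2\pi}\sum_t\log X(t)\,dt$ is closed. It stays closed when the factors coupling $z_j^+$ with $z_j^-$ are removed. Restricting it to our configurations, we see that
\[
\sum_{a,j}\Phi^a_j\,dx^a_j+\frac1{2\pi}\sum_j\log|\Pi_j|\,d\delta_j
\]
is closed. Therefore the function
\[
\mathcal W(x,\delta)=\cS(x)+\frac1{2\pi}\sum_j\left(\delta_j\int_0^1\log|\Pi_j(x,s\delta)|\,ds-\int_0^{\delta_j}\log\left|\frac s{1+s}\right|ds\right)
\]
satisfies, when all $\delta_j\neq0$,
\begin{equation}\label{dW}
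\frac{\partial\mathcal W}{\partial x^a_j}=\Phi^a_j,\qquad
\frac{\partial\mathcal W}{\partial\delta_j}=\frac1{2\pi}\log\left|\frac{(1+\delta_j)\Pi_j}{\delta_j}\right| .
\end{equation}

Consider the system
\begin{equation}\label{fix}
\delta_j=\varsigma_j(1+\delta_j)\,|\Pi_j(x,\delta)| .
\end{equation}
By lemma~\ref{small} and \eqref{der}, its right-hand side maps the cube into itself with Lipschitz constant $O(L^2{\rm e}^{-\vartheta L})$. So it has a unique solution $\delta(x)$. This solution is smooth in $x$, and all $\delta_j(x)$ are non-zero.

Put $\widetilde\cS(x)=\mathcal W(x,\delta(x))$. By \eqref{dW} and \eqref{fix},
\[
\partial\widetilde\cS/\partial x^a_j=\Phi^a_j(x,\delta(x)).
\]
Lemma~\ref{apriori} gives $\big|\log|\Pi_j|\big|\le CL\log L$ on the cube. Thus $\widetilde\cS-\cS$ is exponentially small in $L$, uniformly on $\mathcal M$.

It follows that $\widetilde\cS$ attains its minimum over $\mathcal M$ at a point where $\cS<\min\cS+L^{-2}$. This is an interior point of $\mathcal M$, so all $\Phi^a_j$ vanish there. Then \eqref{Phi}, \eqref{fix} and \eqref{Pi} give $X(t)=1$ for every parameter.

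This solution is admissible, because the $\delta_j$ are small and non-zero, and variables of the same colour are distinct. For $n\ge2$ the bound \eqref{Et} is lemma~\ref{apriori}(a). For $\so_3$ it follows from the same lemma and the identity
\[
\sum_\pm\frac1{(z_j^\pm)^2+1/4}=2\pi f(x_j)+O(\delta_j).
\]
This completes the proof of proposition~\ref{exist}, and hence of theorem~\ref{mainth}.\qed

\section*{Conclusion}

We have proved the formulas of Sutherland and Reshetikhin for the ground state energy of the $\gl_N$ and $\so_N$ chains, with an error bounded uniformly in the length. We have also obtained the free energy of the associated vertex models. The Bethe vectors entered only through their action and coproduct formulas, which remain valid when sites are added to the chain.

The proof does not identify the ground state of a finite chain. It produces exact eigenvectors whose energy per site approaches a lower bound valid for all states. In particular, it says nothing about the $1/L$ correction to $E_L$, from which one reads off the central charge.

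The symplectic chains are not covered. Their leading eigenvalue is expected to have a line of zeros inside the strip \cite{RKP}, so the estimate of section~\ref{S-lower} would have to be refined. For the other Lie algebras, the argument of proposition~\ref{eigen} applies whenever Bethe vectors with properties (B1)--(B3) are available.

\end{document}
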